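\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Products of inflexible manifolds are inflexible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every product of inflexible manifolds is inflexible, answering a question raised by Crowley and L\"oh. Moreover, if $M$ is inflexible and $N$ is arbitrary, then $M\times N$ and $N$ have the same self-mapping degrees up to sign.
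\end{abstract}
\maketitle

\section{Introduction}

All manifolds in this paper are closed, connected, oriented and of positive dimension. A basic homotopy invariant of a manifold $M$ is its set of \emph{self-mapping degrees}
$$D(M):=\{\deg f\mid f:M\to M \text{ continuous}\}\subset\Z.$$
It contains $0$ and $1$ and is closed under multiplication, so it is either infinite or contained in $\{-1,0,1\}$.

In 2015, in their study of functorial seminorms on homology, Crowley and L\"oh \cite{CL15} considered the following notion.

\begin{defn}
A manifold $M$ is \emph{inflexible} if $D(M)\subset\{-1,0,1\}$, and \emph{flexible} otherwise.
\end{defn}

Manifolds with positive simplicial volume are inflexible \cite{G82}, and there are also simply connected examples \cite{AL00,CL15,CV14,A15}. Since a self-map of a product need not split into maps of the factors, Crowley and L\"oh were led to the first part of the following question. The second part was taken up by Neofytidis.

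\begin{ques}[{\cite[Appendix II]{CL15}, \cite{N17}}]\label{question}
Is the product of two inflexible manifolds inflexible? More generally, when is every element of $D(M\times N)$ the product of an element of $D(M)$ and an element of $D(N)$?
\end{ques}

\begin{rem}\label{rem sign}
Product maps show that $D(M)\cdot D(N)\subset D(M\times N)$, so the factors of an inflexible product are inflexible. The inclusion can be strict even for inflexible factors. If $M$ is a hyperbolic $3$-manifold with no orientation-reversing isometry, then $D(M)=\{0,1\}$, whereas exchanging the factors of $M\times M$ has degree $-1$.
\end{rem}

Several cases of Question \ref{question} are known. Positivity of the simplicial volume is preserved by products \cite{G82}. Crowley and L\"oh proved that certain products of their simply connected examples are inflexible \cite{CL15}. M\"ullner gave conditions excluding the degree $-1$ on a product \cite{Mu09}. The closest result to ours is due to Neofytidis \cite{N17} (see also \cite{NWW23}): the equality $D(M\times N)=D(M)\cdot D(N)$ holds if $M$ is not dominated by a product and every map $N\to M$ is zero on $H^{\dim M}(M;\Q)$. He used it to obtain inflexible products, and products with no nonzero degree divisible by a given prime.

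We prove that these last two properties pass to products without any hypothesis, and we establish the product formula up to sign with no condition on $N$. Write $\pm S=S\cup(-S)$ for $S\subset\Z$. We call the ring $H^*(M;\Q)$ \emph{indecomposable} if it is not the graded tensor product of two graded $\Q$-algebras both different from $\Q$.

\begin{thm}\label{main thm1}
Let $M$ and $N$ be manifolds. A prime divides a nonzero element of $D(M\times N)$ if and only if it divides a nonzero element of $D(M)$ or of $D(N)$. In particular, $M\times N$ is inflexible if and only if $M$ and $N$ are inflexible.
\end{thm}

\begin{thm}\label{main thm2}
Suppose that the manifold $M$ satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] $M$ is inflexible;
\item[(b)] $H^*(M;\Q)$ is indecomposable, and $M$ is not a rational homology sphere of odd dimension.
\end{enumerate}
Then for every manifold $N$,
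$$\pm D(M\times N)=\pm D(M)\cdot D(N).$$
In case \textup{(a)} this says that $\pm D(M\times N)=\pm D(N)$.
\end{thm}

Condition (b) holds, for instance, for even-dimensional spheres, for complex and quaternionic projective spaces, and whenever the sum of the Betti numbers of $M$ is an odd prime. The signs are necessary by Remark \ref{rem sign}, and neither half of (b) can be dropped, see Remark \ref{rem sharp}.

In both proofs we build a self-map of $N$ by repeatedly feeding the $M$-coordinate of a self-map of $M\times N$ back into that map. For Theorem \ref{main thm1} this imitates, modulo a prime power, the triangular factorization of self-equivalences of products studied by Pave\v si\'c \cite{P99}. For Theorem \ref{main thm2} we show that the map essentially permutes certain blocks of indecomposable cohomology classes, and the feedback produces the first return map to $N$.

\section{Facts on degrees and linear parts}\label{sec facts}

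This section collects the algebra used in the proofs. Cohomology has rational coefficients unless otherwise stated, $H^+$ is its part of positive degree, and $\omega_Y$ is the orientation class of a manifold $Y$.

\subsection{Formal maps}

A \emph{formal map} $g:Y\to Z$ between manifolds is a homomorphism of graded unital $\Q$-algebras $g^*:H^*(Z)\to H^*(Y)$. Composition is defined by $(gh)^*=h^*g^*$, and every continuous map determines a formal map. By the K\"unneth formula, a formal map to a product is the same as a pair of formal maps to the factors. A formal self-map $g$ of $Y$ has a degree in $\Q$, defined by $g^*\omega_Y=(\deg g)\,\omega_Y$.

Let $TY$ be the dual of the space of indecomposables $H^+(Y)/H^+(Y)^2$. A formal map $g:Y\to Z$ induces a linear map $Tg:TY\to TZ$, its \emph{linear part}. We have $T(gh)=Tg\,Th$ and $T(Y\times Z)=TY\oplus TZ$, and constant maps have linear part $0$. Recall that a homomorphism of connected graded algebras is onto if it is onto on indecomposables, as one sees by induction on the degree.

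\begin{lem}\label{lem degree}
Let $g$ be a formal self-map of $Y$.
\begin{enumerate}
\item $(\det g^*)^2=(\deg g)^{\dim H^*(Y)}$.
\item $\deg g\neq 0$ if and only if $g$ is invertible, if and only if $Tg$ is invertible.
\item If all eigenvalues of $Tg$ are roots of unity, then $\deg g=\pm1$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $g^*$ multiplies the nondegenerate bilinear form $\langle x\cup y,[Y]\rangle$ on $H^*(Y)$ by $\deg g$. This gives (1) and the first equivalence in (2). The second equivalence follows from the fact just recalled. Finally, $(H^+)^i/(H^+)^{i+1}$ is a quotient of the $i$-th tensor power of $H^+/(H^+)^2$. So $\deg g$ is a product of eigenvalues of $Tg$, and in case (3) it is a rational root of unity.
\end{proof}

From now on let $X=M\times N$, with projections $p_M,p_N$ and inclusions of slices $\iota_M:M\to X$, $\iota_N:N\to X$. For a continuous or formal self-map $g$ of $X$, put
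$$g_M=p_M\,g\,\iota_M,\qquad g_N=p_N\,g\,\iota_N.$$
We regard $\omega_M$ and $\omega_N$ as classes on $X$, so that $\omega_X=\omega_M\cup\omega_N$. The class $g^*\omega_M-(\deg g_M)\,\omega_M$ lies in $H^*(M)\otimes H^+(N)$, which is annihilated by $\omega_N$. This and the symmetric statement give
\begin{equation}\label{eq partial}
\deg g_M=\langle g^*\omega_M\cup\omega_N,[X]\rangle,\qquad
\deg g_N=\langle \omega_M\cup g^*\omega_N,[X]\rangle .
\end{equation}
In particular, both degrees are linear functions of $g^*$.

\subsection{The Zariski closure of the self-maps}

Let $\cE$ be the Zariski closure, in the $\Q$-vector space $\End_\Q(H^*(X))$, of the set of all $g^*$ with $g:X\to X$ continuous. Being a homomorphism of graded unital algebras is a closed condition, so we may regard $\cE$ as a set of formal self-maps of $X$.

\begin{lem}\label{lem closure}
Let $g,h\in\cE$.
\begin{enumerate}
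\item The formal maps $gh$ and $(p_Mg,\,p_Nh)$ belong to $\cE$. If $g$ is invertible, then $g^{-1}\in\cE$.
\item If $M$ is inflexible, then $\deg g_M$ and $\det Tg_M$ belong to $\{-1,0,1\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Both operations are bilinear in $(g^*,h^*)$ and take continuous maps to continuous maps. Passing to the closure in one variable at a time, we see that they preserve $\cE$. If $g$ is invertible, then $\cE\supset g\cE\supset g^2\cE\supset\cdots$ is a descending chain of closed sets, so it stabilizes. Hence $g\cE=\cE$ contains the identity.

(2) Both quantities are polynomial functions of $g^*$, so we may assume that $g$ is continuous. Then $\deg g_M\in\{-1,0,1\}$. If $\deg g_M=0$, then $\det Tg_M=0$ by Lemma \ref{lem degree}(2). Otherwise, by Lemma \ref{lem degree}(1), $g_M^*$ is an automorphism of the lattice $H^*(M;\Z)/\mathrm{torsion}$, and its eigenvalues are algebraic units. Then $\det Tg_M$ is a rational algebraic unit, that is, $\pm1$.
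\end{proof}

\subsection{Splitting the cohomology ring}

The next two lemmas are needed only for condition (b). The first is a cohomological form of the splitting of odd spheres in rational homotopy theory, cf.\ \cite{Op86}. The second is a Fitting argument of the kind used in Krull--Schmidt theorems for local algebras, cf.\ \cite{HM90}.

\begin{lem}\label{lem sphere}
Let $u:X\to M$ be a formal map such that $u\iota_M$ is invertible and $T(u\iota_N)\neq0$. Then $H^*(M)\cong A'\otimes H^*(S^q)$ for some graded algebra $A'$ and some odd $q$.
\end{lem}

\begin{proof}
Write $A=H^*(M)$. After composing $u$ with $(u\iota_M)^{-1}$, we may assume that $u\iota_M=\id$. There are an integer $q\geq1$, a class $a\in A^q$, and a linear form on $H^q(N)$ that vanishes on decomposables and takes the value $1$ on $(u\iota_N)^*a$. This form defines a formal map $w:S^q\to N$. Let $\sigma=\omega_{S^q}$. The formal map $u\circ(\id\times w)$ is a homomorphism
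$$\theta:A\to A\otimes H^*(S^q)$$
with $\theta(a)=a+\sigma$ and $\theta(x)\equiv x \pmod\sigma$ for all $x\in A$.

Suppose that $q$ is even, and let $r$ be minimal with $a^r=0$. Then $0=\theta(a^r)=ra^{r-1}\sigma\neq0$, which is absurd. So $q$ is odd and $a^2=0$. Put $A'=A/aA$. The image of the induced map $A\to A'\otimes H^*(S^q)$ contains $\sigma$ and maps onto $A'$ modulo $\sigma$, so this map is onto. Since $aA$ is a quotient of $A'$, we have $\dim A\leq 2\dim A'$. Hence the map is an isomorphism.
\end{proof}

\begin{lem}\label{lem fitting}
Let $m:M\times M\to M$ be a formal map with linear part $(v,v')\mapsto av+(1-a)v'$, where $a\in\End(TM)$ is an idempotent different from $0$ and $1$. Then $H^*(M)$ is not indecomposable.
\end{lem}

\begin{proof}
Write $A=H^*(M)$, and let $l_1,l_2$ be the restrictions of $m$ to the two slices. Their linear parts are $a_1=a$ and $a_2=1-a$. For large $t$, the algebra $A$ is the direct sum of the graded ideal $\ker (l_i^*)^t$ and the graded subalgebra $A_i=(l_i^*)^t(A)$. So the projection $\pi_i:A\to A_i$ is a retraction of algebras. The Fitting decomposition passes to subquotients, and $a_i$ is idempotent. Hence $\pi_i$, viewed as an endomorphism of $A$, induces the transpose $a_i^\top$ on $A^+/(A^+)^2$, and the indecomposables of $A_i$ are identified with the image of $a_i^\top$. In particular, $A_i\neq\Q$.

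It follows that the multiplication $A_1\otimes A_2\to A$ and the homomorphism $(\pi_1\otimes\pi_2)m^*:A\to A_1\otimes A_2$ are both onto on indecomposables. So both are onto, and by dimension they are isomorphisms.
\end{proof}

\section{Proof of Theorem \ref{main thm1}}\label{sec proof1}

\begin{proof}[\textbf{Proof of Theorem \ref{main thm1}}]
A manifold is flexible exactly when some prime divides one of its nonzero degrees, so it suffices to prove the first assertion. One implication follows from Remark \ref{rem sign}. For the other, let $f:X\to X$ be a continuous map of degree $d\neq0$, and let $\ell$ be a prime dividing $d$. Assume that $\ell$ divides no nonzero element of $D(M)$. We shall find a nonzero element of $D(N)$ divisible by $\ell$.

Since $f^*$ is invertible, the Cayley--Hamilton theorem expresses the identity as a linear combination of positive powers of $f^*$. The linear function $g^*\mapsto\deg g_M$ takes the value $1$ at the identity. So there is $k\geq1$ such that $g=f^k$ satisfies
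$$u:=\deg g_M\neq0.$$
By assumption, $u$ is prime to $\ell$. Consider the fiber-preserving map
$$U:X\to X,\qquad U(x,y)=(p_Mg(x,y),\ y).$$
By Equation (\ref{eq partial}) it has degree $u$. Hence, by Lemma \ref{lem degree}(1), $U^*$ acts on the lattice $\Lambda=H^*(X;\Z)/\mathrm{torsion}$ with determinant prime to $\ell$.

Choose $r$ such that $\ell^r$ does not divide $d^k$. As $U^*$ is an automorphism of the finite group $\Lambda/\ell^r\Lambda$, there is $t\geq1$ such that $(U^*)^t$ is the identity on this group. Put $h=g\circ U^{t-1}$. Then $p_Mh=p_MU^t$, and therefore
$$h^*\omega_M\equiv\omega_M\pmod{\ell^r\Lambda}.$$
Using Equation (\ref{eq partial}) again, we obtain
$$\deg h_N=\langle\omega_M\cup h^*\omega_N,[X]\rangle\equiv\langle h^*\omega_M\cup h^*\omega_N,[X]\rangle=d^ku^{t-1}\pmod{\ell^r}.$$
The right-hand side is divisible by $\ell$ but not by $\ell^r$. Thus $\deg h_N$ is a nonzero element of $D(N)$ divisible by $\ell$.
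\end{proof}

\begin{rem}
If $\chi(M)\neq0$, more can be said about the map $g=f^k$ above. In this case $H^*(M)$ has no tensor factor $H^*(S^q)$ with $q$ odd, so Lemma \ref{lem sphere}, applied to $p_Mg$, shows that $Tg$ is block triangular. Then $g^{-1}\circ(g_M\times g_N)$ has unipotent linear part, and Lemma \ref{lem degree}(3) gives $d^k\in\pm D(M)\cdot D(N)$.
\end{rem}

\section{Proof of Theorem \ref{main thm2}}\label{sec proof2}

\begin{proof}[\textbf{Proof of Theorem \ref{main thm2}}]
Let $f:X\to X$ be a continuous map of degree $d\neq0$. By Remark \ref{rem sign}, it suffices to show that $d\in\pm D(M)\cdot D(N)$. By Lemma \ref{lem degree}, $f$ is invertible as a formal map. Put
$$V=TX=TM\oplus TN,\qquad F=Tf,\qquad E_j=F^{-j}eF^j\quad(j\in\Z),$$
where $e\in\End(V)$ is the projection onto $TM$ along $TN$. The argument has five steps.

\medskip
(1) \emph{Selectors.} Let $\cL=\{Tg\mid g\in\cE\}\subset\End(V)$. By Lemma \ref{lem closure}(1), the set $\cL$ contains $0$, $1$ and $F^{\pm1}$, and it is closed under products and under $(x,y)\mapsto ex+(1-e)y$. Call $b\in\End(V)$ a \emph{selector} if
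$$bx+(1-b)y\in\cL\quad\text{for all }x,y\in\cL.$$
Taking $x=1$ and $y=0$, we see that selectors belong to $\cL$. If $b$ and $b'$ are selectors, then so is $1-b$, and so is $bb'$, because
$$bb'x+(1-bb')y=b\big(b'x+(1-b')y\big)+(1-b)y.$$
Each $E_j$ is a selector, since
$$E_jx+(1-E_j)y=F^{-j}\big(eF^jx+(1-e)F^jy\big).$$

\medskip
(2) \emph{The idempotents $E_j$ commute modulo a nilpotent ideal.} Let $x$ and $y$ be finite, possibly empty, products of the $E_j$, and put
$$n=ex(1-e),\qquad n'=(1-e)ye.$$
By Step (1), $1-n$ and $1-n'$ belong to $\cL$. We claim that
\begin{equation}\label{eq trace}
\tr\big(ex(1-e)y\big)=\tr(nn')=0.
\end{equation}
The first equality holds because $e^2=e$. In case (a), for every integer $s\geq0$ the element
$$(1-n)^s(1-n')=1-sn-n'+s\,nn'$$
of $\cL$ has $TM$-block $1+s\,nn'$. By Lemma \ref{lem closure}(2), the determinant of this block is a bounded function of $s$. It is a polynomial in $s$, so it is constant, and its linear coefficient $\tr(nn')$ vanishes. In case (b), write $1-n=Tg$ with $g\in\cE$. The linear part of $p_Mg$ is the identity on $TM$ and $-n$ on $TN$. Condition (b) excludes the conclusion of Lemma \ref{lem sphere}, so
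\begin{equation}\label{eq zero}
ex(1-e)=0\quad\text{in case (b)}.
\end{equation}
This proves Equation (\ref{eq trace}) in both cases.

Let $\cA\subset\End(V)$ be the unital algebra generated by the $E_j$, and let
$$J=\{z\in\cA\mid \tr(zy)=0\text{ for all }y\in\cA\}.$$
This is a two-sided ideal. All positive powers of an element of $J$ have trace zero, so $J$ consists of nilpotent elements. As $\cA$ is finite-dimensional, $J$ is a nilpotent ideal. By bilinearity, $\tr(ex(1-e)y)=0$ for all $x,y\in\cA$. Hence $e\cA(1-e)$ and $(1-e)\cA e$ lie in $J$, and $e$ is central modulo $J$. Conjugation by $F$ preserves $\cA$ and $J$, so every $E_j$ is central modulo $J$.

\medskip
(3) \emph{The map $F$ permutes blocks.} Let $\cR\subset\End(V)$ be the algebra generated by $e$ and $F^{\pm1}$. It preserves the finite filtration $V\supset JV\supset J^2V\supset\cdots$. For $z\in\cR$, let $\bar z$ be the induced operator on
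$$\bar V=\bigoplus_{i\geq0}J^iV/J^{i+1}V.$$
It has the same characteristic polynomial as $z$. By Step (2), the $\bar E_j$ are commuting idempotents. Therefore
$$\bar V=\bigoplus_{c\in\{0,1\}^\Z}V_c,\qquad V_c=\{v\in\bar V\mid \bar E_jv=c_jv\text{ for all }j\}.$$
Let $C$ be the finite set of sequences $c$ with $V_c\neq0$, and let $S$ be the shift, $(Sc)_j=c_{j+1}$. From $E_jF=FE_{j+1}$ we get $\bar FV_c=V_{Sc}$. So $S$ permutes $C$, and the sequences in $C$ have a common period $k\geq1$. Note that $\bar e$ acts on $V_c$ as the scalar $c_0$. We write $\one$ for the constant sequence with value $1$; the space $V_\one$ may be zero.

\medskip
(4) \emph{The first return map to $N$.} Let $h_0:N\to M$ be a constant map, and define continuous maps $h_i:N\to M$ and $R:N\to N$ by
$$h_{i+1}(y)=p_Mf(h_i(y),y),\qquad R(y)=p_Nf(h_k(y),y).$$
By induction, $Th_i$ is the restriction of $eF+(eF)^2+\cdots+(eF)^i$ to $TN$. Hence $TR$, extended by zero on $TM$, is the operator
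$$\rho=\sum_{i=0}^{k}(1-e)F(eF)^i(1-e)\in\cR.$$
For $c\in C$ with $c_0=0$, let $r(c)\leq k$ be the least $r\geq1$ with $c_r=0$. The $i$-th term of $\bar\rho$ vanishes on $V_c$ unless $c_1=\cdots=c_i=1$ and $c_{i+1}=0$. Thus $\bar\rho=\bar F^{r(c)}$ on $V_c$.

Suppose now that $P$ is a formal self-map of $M$ whose linear part, extended by zero on $TN$, is an element $\pi\in\cR$ satisfying
\begin{equation}\label{eq P}
\bar\pi=\bar F\ \text{ on }V_\one,\qquad \bar\pi=1\ \text{ on every other $V_c$ with }c_0=1.
\end{equation}
We claim that
\begin{equation}\label{eq key}
\deg P\cdot\deg R=\pm d.
\end{equation}
The linear part of $f^{-1}\circ(P\times R)$ is $K=F^{-1}(\pi+\rho)$, and for $c\in C$,
$$\bar K|_{V_c}=\begin{cases}
1&\text{if }c=\one,\\
\bar F^{-1}&\text{if }c_0=1\text{ and }c\neq\one,\\
\bar F^{\,r(c)-1}&\text{if }c_0=0.
\end{cases}$$
Take $c\in C$ with $c_0=0$, and put $r=r(c)$. Then $\bar K$ carries $V_c$ to $V_{S^{r-1}c}$ by $\bar F^{r-1}$, and its next $r-1$ applications each act by $\bar F^{-1}$, leading back to $V_c$. So $\bar K^r$ is the identity on $V_c,V_{Sc},\dots,V_{S^{r-1}c}$. By periodicity, every sequence in $C$ other than $\one$ has the form $S^ic$ with $c_0=0$ and $0\leq i<r(c)$. Hence $\bar K$ has finite order, and all eigenvalues of $K$ are roots of unity. Equation (\ref{eq key}) follows from Lemma \ref{lem degree}(3).

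\medskip
(5) \emph{Choice of $P$.} In case (a), consider the selector $b=E_0E_1\cdots E_{k-1}$. The operator $\bar b$ is the projection onto $V_\one$ along the other $V_c$. There is $g\in\cE$ with $Tg=bF+(1-b)$, and we take $P=g_M$. Then $\pi=e(bF+1-b)e$ satisfies (\ref{eq P}). By Lemma \ref{lem closure}(2) we have $\deg P\in\{-1,0,1\}$, so Equation (\ref{eq key}) gives
$$d=\pm\deg R\in\pm D(N).$$

In case (b), we first show that exactly one $c\in C$ has $c_0=1$. There is at least one, since $TM\neq0$. Suppose that two such sequences differ at the position $j$, and let $a$ be the restriction of $eE_j$ to $TM$. By Equation (\ref{eq zero}) we have $eE_je=eE_j$, so $a$ is idempotent. Its trace is the sum of $\dim V_c$ over all $c$ with $c_0=c_j=1$, which lies strictly between $0$ and $\tr e=\dim TM$. The formal map
$$m=p_M\circ f^{-j}\circ\big((p_Mf^j\iota_M)\times(p_Nf^j\iota_M)\big):M\times M\to M$$
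has linear part
$$(v,v')\mapsto eE_jv+e(1-E_j)v'=av+(1-a)v'.$$
By Lemma \ref{lem fitting}, this contradicts the indecomposability of $H^*(M)$.

If the unique $c\in C$ with $c_0=1$ is $\one$, take $P=f_M$, so that $\pi=eFe$. Otherwise $V_\one=0$, and we take $P=\id$, so that $\pi=e$. Either way $P$ is continuous and satisfies (\ref{eq P}). Equation (\ref{eq key}) now gives $d\in\pm D(M)\cdot D(N)$.
\end{proof}

\begin{rem}\label{rem sharp}
(1) The product formula can fail for odd-dimensional rational homology spheres. The example below twists a product of lens spaces by the action of $S^3$, a device that goes back to Metzler \cite{Me69}. Let $L_p$ be the space of left cosets of a cyclic subgroup of order $p$ in the group $S^3$, oriented so that $S^3\to L_p$ has degree $p$. By \cite{Ol53}, $D(L_p)$ is the set of integers congruent to a square modulo $p$. Take $M=L_5$ and $N=L_{13}$. Neither has a self-map of degree $\pm2$, so $2\notin\pm D(M)\cdot D(N)$.

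Now choose maps $g:M\to M$, $h:N\to N$, $s:N\to S^3$ and $t:M\to S^3$ of degrees $21$, $-3$, $1$ and $-1$, respectively, and put
$$f(x,y)=\big(s(y)\cdot g(x),\ t(x)\cdot h(y)\big).$$
Then $f^*\omega_M=21\omega_M+5\omega_N$ and $f^*\omega_N=-13\omega_M-3\omega_N$. Hence
$$\deg f=-63+65=2.$$

(2) The indecomposability in (b) is needed as well. Let $\Sigma$ be a surface of genus $2$, which is inflexible. By case (a), $M'=\Sigma\times L_5$ has no self-map of degree $\pm2$. It is not a rational homology sphere, and $M'\times L_{13}$ has a self-map of degree $2$ by (1).

(3) The continuous maps constructed in the proofs of Theorems \ref{main thm1} and \ref{main thm2} are obtained from given maps, projections and constants by composing and pairing. So both proofs apply to compact complex manifolds, with holomorphic maps in place of continuous ones in the definitions of $D$, of inflexibility and of $\cE$. For example, if a product of two compact complex manifolds has a holomorphic self-map of degree greater than $1$, then so does one of the factors.
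\end{rem}

\section{Alternative proof that inflexibility passes to products}

The first part of Question \ref{question} can also be answered directly from Poincar\'e duality, without congruences or linear parts.

Let $M$ be inflexible, and let $f:X\to X$ be a continuous map of degree $d\neq0$. Then $f^*$ is invertible, and we may define
$$u_j=\langle (f^*)^j\omega_M\cup\omega_N,[X]\rangle\qquad(j\in\Z).$$
This sequence satisfies the linear recurrence given by the characteristic polynomial of $f^*$, whose constant term is nonzero. So any $\dim H^*(X)$ consecutive terms determine the sequence in both directions. For $j\geq0$, Equation (\ref{eq partial}) gives $u_j=\deg (f^j)_M\in\{-1,0,1\}$. Hence two such strings of consecutive terms coincide, and the whole sequence is periodic, say with period $k\geq1$. In particular $u_{-k}=u_0=1$.

Since $(f^*)^k$ is a ring automorphism that multiplies $\omega_X$ by $d^k$, we get
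$$\deg (f^k)_N=\langle\omega_M\cup(f^*)^k\omega_N,[X]\rangle
=d^k\,\langle (f^*)^{-k}\omega_M\cup\omega_N,[X]\rangle=d^ku_{-k}=d^k.$$
Therefore $d^k\in D(N)$. If $N$ is also inflexible, then $d=\pm1$, as required.

\end{document}
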